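# Concentration and UQ for Hypocoercive MCMC Samplers: A Two-Sided Comparison with Reversible Diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the underdamped Langevin sampler with friction $\gamma$, observed at times $k/\gamma$, and the overdamped Langevin diffusion, observed at times $k/\gamma^2$, have equivalent exponential moments for every additive functional. The constant of equivalence is absolute, and the only quantitative hypothesis is $\nabla^2V\ge-\gamma^2I$. No spectral gap or upper Hessian bound is needed. Consequently the variances, Chernoff confidence intervals and optimal uncertainty quantification (UQ) bounds of the two samplers agree up to an absolute factor, for each observable and each sample size. For Hamiltonian Monte Carlo and the zig-zag and bouncy particle samplers we prove a one-sided comparison with a reversible jump process.

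## 1. Introduction and statement of the results

Suppose that we wish to estimate $\nu_*[f]=\int f\,d\nu_*$, where $d\nu_*=Z^{-1}e^{-V(q)}dq$ is a probability measure on $\mathbb R^d$ and $V$ is smooth and bounded below. One can average $f$ along the reversible diffusion
$$dY_t=-\nabla V(Y_t)\,dt+\sqrt2\,d\beta_t,\tag{1.1}$$
where $\beta$ is a Brownian motion. One can also add a momentum and use the Langevin equation
$$dq_t=p_t\,dt,\qquad dp_t=-\nabla V(q_t)\,dt-\gamma p_t\,dt+\sqrt{2\gamma}\,d\beta_t .\tag{1.2}$$
Its invariant measure is $\mu_*=\nu_*\otimes\rho_*$, with $\rho_*$ standard Gaussian. Unless stated otherwise, processes are stationary.

For (1.1), deviations of time averages are governed by a self-adjoint Schrödinger operator, and there is a detailed theory adapted to the observable [Wu, GLWY, GGW]. That theory gives nothing for functions of $q_t$, because the symmetric part of the generator of (1.2) does not act on them. Birrell and Rey-Bellet [BR] overcame this with the modified scalar product of [DMS, ADNR], and obtained Bernstein inequalities and UQ bounds for bounded observables. They pointed out that their bounds say little about how hypocoercive samplers compare with coercive ones.

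Later work has sharpened the global rates:

- For convex $V$, the $L^2$ rate of (1.2) with tuned friction is of the order of the square root of the rate of (1.1) [CLW]. See [LW, EL] for other samplers.
- Lu [Lu] proved the corresponding result in entropy. Li and Lu proved hypercontractivity [LL1] and space-time HWI inequalities [LL2].
- Bernstein-type bounds are available from a singular value gap or from resolvent estimates [HL, Z].

These convergence and concentration bounds depend on a global constant, which is determined by the slowest observable. We compare the two samplers directly, in both directions, for each observable separately.

**Theorem 1.1 (Comparison principle).** *There is an absolute constant $\theta\in(0,1)$ with the following property. Assume $\nabla^2V\ge-\gamma^2I$. For $n\ge0$ and measurable $f_0,\dots,f_n:\mathbb R^d\to[-\infty,\infty)$, put*
$$S=\sum_{k=0}^nf_k(q_{k/\gamma}),\qquad S'=\sum_{k=0}^nf_k(Y_{k/\gamma^2}).$$
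*Then*
$$E[e^{\theta S}]\le E[e^{S'}]^\theta\qquad\text{and}\qquad E[e^{\theta S'}]\le E[e^{S}]^\theta .\tag{1.3}$$

The theorem covers every friction when $V$ is convex, and it also covers multimodal and heavy-tailed targets. Taking $f_k=\log 1_{A_k}$ shows that
$$-\log P(q_{k/\gamma}\in A_k,\ k\le n)\quad\text{and}\quad-\log P(Y_{k/\gamma^2}\in A_k,\ k\le n)$$
are comparable for arbitrary Borel sets. When $V$ is convex, an observable with overdamped correlation time $\tau$ is sampled on the time scale $\sqrt\tau$ by choosing $\gamma=\tau^{-1/2}$, however slow other observables may be.

For a bounded centered random variable $F$, define
$$r_F(\eta)=\inf_{\lambda>0}\frac{\log E[e^{\lambda F}]+\eta}{\lambda}.$$
This is the Chernoff radius: $P(F>r_F(\eta))\le e^{-\eta}$. It is also the largest bias $\widetilde E[F]$ among all alternative models with relative entropy $R(\widetilde P\|P)\le\eta$; see [DKPP].

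**Corollary 1.2 (Confidence intervals and UQ bounds).** *Assume $\nabla^2V\ge-\gamma^2I$. Let $f$ be bounded with $\nu_*[f]=0$, and put*
$$F=\frac1n\sum_{k<n}f(q_{k/\gamma}),\qquad F'=\frac1n\sum_{k<n}f(Y_{k/\gamma^2}).$$
*For all $n\ge1$ and $\eta>0$,*
$$\theta\, r_{F'}(\eta)\le r_F(\eta)\le\theta^{-1}r_{F'}(\eta),\qquad \theta\operatorname{Var}F'\le\operatorname{Var}F\le\theta^{-1}\operatorname{Var}F'.$$
*The upper bounds also hold with $F$ replaced by $F_T=\frac1T\int_0^Tf(q_t)\,dt$, where $T=n/\gamma$.*

For piecewise deterministic samplers with refreshment rate $\lambda>0$, the comparison process must have random holding times (Remark 3.8). Let $Z_t$ be the stationary reversible process that jumps at rate $\omega$, each jump being made by running (1.1) for an independent exponential time of mean $1/\kappa$.

**Theorem 1.3 (Piecewise deterministic samplers).** *There is an absolute constant $c>0$ such that, for the samplers and parameters below, every bounded $f$ and every $T>0$,*
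$$E\Big[e^{\frac12\int_0^Tf(q_t)dt}\Big]\le E\Big[e^{\int_0^Tf(Z_t)dt}\Big]^{1/2}.$$

| Sampler | Hypothesis | $\kappa$ | $\omega$ |
|---|---|---|---|
| Randomized HMC, or Langevin with $\lambda=\gamma$ | $\nabla^2V\ge-KI$ | $K+\lambda^2$ | $c\lambda$ |
| Zig-zag | $-KI\le\nabla^2V\le KI$ | $K+\lambda^2$ | $c\lambda$ |
| Bouncy particle | $\nabla^2V\ge-KI$ | $K+\lambda^2/d$ | $c\lambda/d$ |

Here $K\ge0$. This yields Bernstein inequalities for multimodal targets that do not involve the global spectral gap (Corollary 3.7).

The first inequality in (1.3) builds on Lu's idea of pairing the momentum with a Brenier displacement [Lu]. Proposition 3.3 is a relative of the kinetic inequalities in [LL2]. We prove it with a single time-independent transport map and a tensor power argument, in the spirit of [Go].

The second inequality requires steering (1.2) exactly from one law to another. Harnack inequalities such as those of [GW] do this at a cost that depends on an upper Hessian bound. We avoid such a bound by combining Gaussian auxiliary variables, as in the proximal sampler [LST], with a sequence of ever shorter control stages, as in [LR]. To our knowledge, neither inequality in (1.3) was known. We do not optimize $\theta$.

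Section 2 describes the samplers. Section 3 contains the proofs and applications. Three technical arguments are deferred to Appendix A.

## 2. Hypocoercive MCMC samplers

The letters $C,c$ denote positive absolute constants. We write $H(\nu)=R(\nu\|\nu_*)$, $W$ for the quadratic Wasserstein distance, and $\mathcal L=\Delta-\nabla V\cdot\nabla$.

**The Langevin equation.** Replacing $(q_t,p_t,Y_t,V)$ by $(\gamma q_{t/\gamma},p_{t/\gamma},\gamma Y_{t/\gamma^2},V(\cdot/\gamma))$ reduces Theorem 1.1 to
$$\gamma=1,\qquad\nabla^2V\ge-KI,\qquad 0\le K\le1.\tag{2.1}$$
Call $V$ *regular* if all its derivatives of order at least two are bounded and $\liminf_{|q|\to\infty}V(q)/|q|^2>0$. Laws of finite entropy then have finite second moments. By Appendix A.1 it suffices to treat regular $V$. It also suffices to treat bounded $f_k$, by dominated and then monotone convergence.

**The samplers of Theorem 1.3.** Let $A$ be the generator on $L^2(\mu_*)$ and let $\Pi$ denote averaging over $p$. The piecewise deterministic samplers have $A=A_0+\lambda(\Pi-I)$, where:

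1. for randomized HMC, $A_0=p\cdot\nabla_q-\nabla V\cdot\nabla_p$;
2. for the zig-zag sampler, $\rho_*$ is uniform on $\{\pm1\}^d$ and $A_0=p\cdot\nabla_q+\sum_i(p_i\partial_iV)_+(\mathsf F_i-I)$, where $\mathsf F_i$ flips $p_i$;
3. for the bouncy particle sampler, $A_0=p\cdot\nabla_q+(p\cdot\nabla V)_+(\mathsf F-I)$, where $\mathsf F$ reverses the component of $p$ along $\mathsf n=\nabla V/|\nabla V|$.

We use the standard $L^2$ realizations [ADNR], in which $A^*$ generates the time reversal. These three samplers and (1.2) satisfy
$$\langle Ag,g\rangle\le-\lambda\|(I-\Pi)g\|^2.\tag{2.2}$$

**Lemma 2.1.** *For $\phi\in H^1(\nu_*)$ we have $A^*\phi=-p\cdot\nabla\phi$. For $\phi\in D(\mathcal L)$ we have*
$$A^*(p\cdot\nabla\phi)=-\mathcal L\phi+\mathcal R\phi,\qquad \Pi\mathcal R\phi=0,\qquad\|\mathcal R\phi\|^2\le R_0^2\big(\|\mathcal L\phi\|^2+\kappa\|\nabla\phi\|^2\big).$$
*Here $R_0=C\sqrt d$ for the bouncy particle sampler and $R_0=C$ otherwise.*

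*Proof.* The computations are those of [ADNR, LW]. Since $A^*$ is closed, we may take $\phi\in C_c^\infty$. The first identity is immediate. Direct calculation gives
$$\mathcal R\phi=-(p\cdot\nabla^2\phi\,p-\Delta\phi)-\lambda\,p\cdot\nabla\phi+\mathcal R'\phi .$$
The last term is $0$ for Langevin and HMC. It is $-\sum_i|\partial_iV|p_i\partial_i\phi$ for zig-zag, and $(2(p\cdot\mathsf n)_-^2-1)\nabla V\cdot\nabla\phi$ for the bouncy particle sampler.

The first term has squared norm at most $2\|\nabla^2\phi\|^2$, and Bochner's formula gives $\|\nabla^2\phi\|^2\le\|\mathcal L\phi\|^2+K\|\nabla\phi\|^2$. For zig-zag, integration by parts gives $\|g\,\partial_iV\|^2\le4\|\partial_ig\|^2+2K\|g\|^2$, which we apply to $g=\partial_i\phi$. For the bouncy particle sampler, use $\|\nabla V\cdot\nabla\phi\|\le\|\mathcal L\phi\|+\sqrt d\,\|\nabla^2\phi\|$. ∎

## 3. Concentration inequalities and UQ bounds via path-space entropy

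In Sections 3.1–3.3 we assume (2.1) and that $V$ is regular. The process $X_t$ is either $Y_t$ or $(q_t,p_t)$. Its invariant law is $\pi$, its semigroup is $P_t$, and its stationary path law is $P$.

### 3.1. Background

We use the Gibbs variational principle and the chain rule, convexity and lower semicontinuity of relative entropy. We also need the following classical facts [AGS, BGL, V].

- **(F1)** If $\nabla^2U\ge mI$ and $\sigma\propto e^{-U}$, then $W^2(\nu,\sigma)\le\frac2mR(\nu\|\sigma)$ and $R(h\sigma\|\sigma)\le\frac1{2m}\int\frac{|\nabla h|^2}{h}d\sigma$. The first bound also controls the squared distance between the means.
- **(F2)** If $\nu=h\nu_*$ and $I=\int\frac{|\nabla h|^2}hd\nu_*$, then $H(\nu)\le H(\sigma)+\sqrt I\,W(\nu,\sigma)+\frac K2W^2(\nu,\sigma)$.
- **(F3)** A weakly continuous solution of $\partial_t\nu_t+\operatorname{div}(b_t\nu_t)=0$ satisfies $W(\nu_s,\nu_t)\le\int_s^t\|b_r\|_{L^2(\nu_r)}dr$.
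- **(F4)** The optimal map between densities $\nu$ and $\sigma$ is the gradient of a convex function $\Phi$. Moreover $\nu=(\sigma\circ\nabla\Phi)\det\nabla^2\Phi$ holds $\nu$-a.e., with the Alexandrov Hessian.
- **(F5)** For (1.1) with $\nabla^2V\ge-I$, Wang's log-Harnack inequality gives $P_tg(y)\le\log P_te^g(x)+\frac{|x-y|^2}{2(1-e^{-2t})}$.

**The action of a path law.** Let $\widetilde P$ have finite entropy relative to $P$. Write $\alpha_t$ for its time marginals, $\nu_t$ for their position marginals, and $E_t=R(\alpha_t\|\pi)$. For an interval $J=[a,b]$, set
$$R^+_J=R(\widetilde P_J\|P_J)-E_a,\qquad R^-_J=R(\widetilde P_J\|P_J)-E_b,\qquad\mathcal A_J=R_J^++R_J^-.$$
Both $R^+_J$ and $R^-_J$ are nonnegative. Since $P$ is Markov, the chain rule and convexity show that they are superadditive in $J$. Therefore
$$|E_s-E_t|\le\mathcal A_J\quad(s,t\in J),\qquad\sum_{k=1}^n\mathcal A_{[k-1,k]}\le2R(\widetilde P_{[0,n]}\|P_{[0,n]}).\tag{3.1}$$

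Let $M$ be a continuous $P$-martingale on $J$ with $M_a=0$. Apply the Gibbs inequality conditionally on $X_a$ to $\lambda M_b-\lambda^2\langle M\rangle_b/2$ and optimize over $\lambda$. This gives
$$|\widetilde E M_b|^2\le2R_J^+\,\widetilde E\langle M\rangle_b .\tag{3.2}$$
The same holds for backward martingales, with $R_J^-$.

Let $z$ be the variable on which the noise acts: $z=q$ for (1.1) and $z=p$ for (1.2). Put $I_t=\int|\nabla_zh_t|^2/h_t\,d\pi$, where $h_t=d\alpha_t/d\pi$. The next lemma is proved in Appendix A.2.

**Lemma 3.1.** *Let $\Sigma_J=\big((R_J^+)^{1/2}+(R_J^-)^{1/2}\big)^2\le2\mathcal A_J$. Then $\int_JI_t\,dt\le\Sigma_J$, and $W^2(\nu_s,\nu_t)\le|t-s|\Sigma_J$ for $s,t\in J$.*

**The cost of a transition.** Define
$$c_t(\alpha,\alpha')=\sup_g\big\{\alpha'[g]-\alpha[\log P_te^g]\big\}.$$
The supremum is over bounded measurable $g$. By bounded approximation it can be restricted to $C_c^\infty$. The semigroup property gives
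$$c_{s+t}(\alpha,\alpha'')\le c_s(\alpha,\alpha')+c_t(\alpha',\alpha'').\tag{3.3}$$
By the Gibbs principle,
$$R(\alpha\|\pi)+c_t(\alpha,\alpha')=\sup_{f,g}\big\{\alpha[f]+\alpha'[g]-\log Ee^{f(X_0)+g(X_t)}\big\}.$$
Time reversal therefore yields
$$R(\alpha\|\pi)+c_t(\alpha,\alpha')=R(\alpha'\|\pi)+c_t(\alpha',\alpha),\tag{3.4}$$
provided, in the case of (1.2), that both laws are even in $p$. Finally, the recursion $g_n=f_n$, $g_{k-1}=f_{k-1}+\log P_1e^{g_k}$ shows that for any laws $\alpha_0,\dots,\alpha_n$,
$$\log Ee^{\sum_kf_k(X_k)}\ge\sum_{k=0}^n\alpha_k[f_k]-R(\alpha_0\|\pi)-\sum_{k=1}^nc_1(\alpha_{k-1},\alpha_k).\tag{3.5}$$

**A common variational problem.** For laws on $\mathbb R^d$ of finite entropy, define
$$D(\nu)=\sup_\sigma\big\{H(\nu)-H(\sigma)-W^2(\nu,\sigma)\big\}\in[0,H(\nu)],$$
$$\mathcal J(\nu_0,\dots,\nu_n)=H(\nu_0)+\sum_{k=1}^n\big(W^2(\nu_{k-1},\nu_k)+D(\nu_k)\big).$$
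Thus $D(\nu)$ measures how much entropy a short displacement can remove from $\nu$.

**Theorem 3.2 (Variational bounds).** *For bounded functions $\mathbf f=(f_0,\dots,f_n)$ of the position, let $\Psi(\mathbf f)=\sup\{\sum_k\nu_k[f_k]-\mathcal J(\nu_0,\dots,\nu_n)\}$. There is an absolute $C_0>1$ such that, for both processes,*
$$C_0\Psi(\mathbf f/C_0)\le\log Ee^{\sum_kf_k(X_k)}\le C_0^{-1}\Psi(C_0\mathbf f).$$

Theorem 1.1 follows with $\theta=C_0^{-2}$, by using the upper bound for one process and the lower bound for the other.

### 3.2. Upper bounds on exponential moments

**Proposition 3.3.** *Suppose that $d\widetilde P/dP$ is bounded above and away from zero on paths over $[0,1]$, and let $\mathcal A=\mathcal A_{[0,1]}$. For $s\in[0,1]$ and every $\sigma$ of finite entropy,*
$$E_s\le H(\sigma)+C\mathcal A+C\sqrt{\mathcal A}\,W(\nu_s,\sigma)+\tfrac K2W^2(\nu_s,\sigma).\tag{3.6}$$

*Proof.* For (1.1), choose $t$ with $I_t\le2\mathcal A$ and apply (F2) to $\nu_t$. Then use (3.1) and $W(\nu_s,\nu_t)\le\sqrt{2\mathcal A}$. The rest of the proof concerns (1.2).

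*Step 1: momentum balance.* Put
$$e_t=E_t-H(\nu_t)=R(\alpha_t\|\nu_t\otimes\rho_*),\qquad b_t(q)=\widetilde E[p_t\mid q_t=q].$$
By (F1) and Lemma 3.1,
$$\|b_t\|_{L^2(\nu_t)}^2\le2e_t\le I_t,\qquad\int_0^1e_t\,dt\le\mathcal A.\tag{3.7}$$
Let $\varphi(t)=2\sin^2(\pi t)$, a probability density on $[0,1]$, and let $\bar\nu=\int\varphi\,\nu_t\,dt$.

Take a smooth $\Phi$ whose Hessian is bounded and uniformly positive, and put $\xi(q)=q-\nabla\Phi(q)$. Itô's formula for $\varphi(t)\,p_t\cdot\xi(q_t)$ gives
$$\int_0^1\varphi\,\xi\cdot\nabla V\,dt=\int_0^1\varphi\,p\cdot(I-\nabla^2\Phi)p\,dt+\int_0^1(\varphi'-\varphi)\,p\cdot\xi\,dt+\sqrt2\int_0^1\varphi\,\xi\cdot d\beta .$$
We take expectations under $\widetilde P$. Since $(\varphi'-\varphi)^2+\varphi^2\le C\varphi$, the last two terms contribute at most $C\sqrt{\mathcal A}\,\|\xi\|_{L^2(\bar\nu)}$, by (3.7) and (3.2).

For the first term, apply the Gibbs inequality conditionally on $q_t$ and compute the Gaussian integral:
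$$\tfrac12\widetilde E\big[p_t\cdot(I-\nabla^2\Phi(q_t))p_t\big]\le e_t-\tfrac12\nu_t[\log\det\nabla^2\Phi].$$
We obtain
$$\bar\nu\big[\xi\cdot\nabla V+\log\det\nabla^2\Phi\big]\le4\mathcal A+C\sqrt{\mathcal A}\,\|\xi\|_{L^2(\bar\nu)}.\tag{3.8}$$

*Step 2: optimal transport.* Suppose first that $\sigma$ has compact support, and let $\nabla\Phi$ be the optimal map from $\bar\nu$ to $\sigma$. Then $\Phi$ is Lipschitz, so (3.8) applies to a mollification of $\Phi$ plus $\varepsilon|q|^2/2$.

Remove the mollification. The gradients converge almost everywhere with a linear bound, and the Hessians converge almost everywhere to $\nabla^2\Phi+\varepsilon I$. The log-determinants are bounded below by $d\log\varepsilon$, so Fatou's lemma applies. Letting $\varepsilon\to0$ then gives (3.8) for $\Phi$ itself.

By (F4) and semiconvexity,
$$H(\bar\nu)-H(\sigma)=\bar\nu\big[\log\det\nabla^2\Phi+V-V\circ\nabla\Phi\big]\le\bar\nu\big[\log\det\nabla^2\Phi+\xi\cdot\nabla V+\tfrac K2|\xi|^2\big].$$
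Hence
$$H(\bar\nu)\le H(\sigma)+4\mathcal A+C\sqrt{\mathcal A}\,W(\bar\nu,\sigma)+\tfrac K2W^2(\bar\nu,\sigma).\tag{3.9}$$
Conditioning $\sigma$ on large balls extends this to every $\sigma$ of finite entropy.

*Step 3: tensor powers.* Averaging in time can destroy entropy, so (3.9) alone is not enough. However, its constants do not depend on the dimension. Apply it to $\widetilde P^{\otimes N}$ and $\sigma^{\otimes N}$. The action is $N\mathcal A$, and the averaged position law is $\bar\nu_N=\int\varphi\,\nu_t^{\otimes N}dt$. Convexity of $W^2$ and Lemma 3.1 give
$$W^2(\bar\nu_N,\sigma^{\otimes N})\le N\big(W(\nu_s,\sigma)+\sqrt{2\mathcal A}\big)^2.$$
On the other hand, Appendix A.3, (3.1) and (3.7) give
$$\liminf_{N\to\infty}\frac1NR(\bar\nu_N\|\nu_*^{\otimes N})\ge\int\varphi\,H(\nu_t)\,dt=\int\varphi\,(E_t-e_t)\,dt\ge E_s-3\mathcal A .$$
Dividing by $N$ and letting $N\to\infty$ proves (3.6). ∎

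*Proof of the upper bound in Theorem 3.2.* Since $K\le1$ and $H(\nu_s)\le E_s$, inequality (3.6) implies $D(\nu_s)\le C\mathcal A$. Take $d\widetilde P\propto e^{\sum_kf_k(X_k)}dP$ and apply this on each unit interval. With Lemma 3.1 and (3.1), it gives $\mathcal J(\nu_0,\dots,\nu_n)\le C_0R(\widetilde P\|P)$. Therefore
$$\log Ee^{\sum_kf_k(X_k)}=\sum_k\nu_k[f_k]-R(\widetilde P\|P)\le C_0^{-1}\Psi(C_0\mathbf f).\qquad∎$$

For the lower bound we need the following case of Lu's theorem [Lu]. It follows from Proposition 3.3.

**Lemma 3.4.** *Consider (1.2) with friction $a$ and a regular potential whose Hessian is at least $a^2I$. For every initial law of finite entropy, $E_t\le Ce^{-cat}E_0$.*

*Proof.* Scale to $a=1$. By truncation and lower semicontinuity, we may assume that the initial density is bounded above and away from zero. Here $R^+=0$, so $\mathcal A=E_0-E_1$. Apply (3.6) with $K=0$ and $\sigma=\nu_*$, and use $W^2(\nu_0,\nu_*)\le2E_0$. This gives $E_0\le C(E_0-E_1)$. Iterate, using that $E_t$ is nonincreasing. ∎

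### 3.3. Lower bounds on exponential moments

**Proposition 3.5.** *Let $\nu,\nu'$ have finite entropy. For (1.1), put $\alpha=\nu$ and $\alpha'=\nu'$. For (1.2), put $\alpha=\nu\otimes\rho_*$ and $\alpha'=\nu'\otimes\rho_*$. Then*
$$c_1(\alpha,\alpha')\le C\big(W^2(\nu,\nu')+D(\nu)+D(\nu')\big).$$

Since $D(\nu_0)\le H(\nu_0)$, this proposition and (3.5) give the lower bound in Theorem 3.2.

*Proof for (1.1).* Let $\sigma=\nu'P_{1/2}$. By (F5), $c_{1/2}(\nu,\sigma)\le W^2(\nu,\nu')$. By Jensen's inequality $c_{1/2}(\nu',\sigma)=0$, so (3.4) gives
$$c_{1/2}(\sigma,\nu')=H(\nu')-H(\sigma).$$
Lemma 3.1, applied to the diffusion started from $\nu'$, gives $W^2(\nu',\sigma)\le\frac12(H(\nu')-H(\sigma))$. Hence $H(\nu')-H(\sigma)\le2D(\nu')$, and (3.3) concludes. ∎

*Proof for (1.2).* Write $D'=D(\nu')$. We attach the particle to a hidden random anchor. The resulting force is large, but only its conditional mean given $(q,p)$ enters the cost, and that mean is small.

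*Step 1: the anchor.* Let $\mathsf M$ be the law of $(q,p,x)$, where $(q,p)\sim\mu_*$ and, given $(q,p)$, $x\sim\mathcal N(q,I/5)$. Given $x$, the pair $(q,p)$ has law $\mu^x=\nu^x\otimes\rho_*$, where $\nu^x$ has potential
$$V_x(q)=V(q)+\tfrac52|q-x|^2,\qquad\nabla^2V_x\ge4I .$$
Let $\zeta=\nu'*\mathcal N(0,I/5)$. Call a law $\Gamma$ of $(q,p,x)$ *admissible* if its $x$-marginal is $\zeta$ and
$$e(\Gamma):=\int R(\Gamma^x\|\mu^x)\,\zeta(dx)<\infty,$$
where $\Gamma^x$ is the conditional law given $x$. Denote its $(q,p)$-marginal by $\alpha_\Gamma$ and its $q$-marginal by $\nu_\Gamma$.

Two admissible laws will be used throughout:

- $\Gamma_\infty=\zeta(dx)\mu^x$ has $e(\Gamma_\infty)=0$. Write its $(q,p)$-marginal as $\alpha_\infty=\nu_\infty\otimes\rho_*$.
- $\Gamma'$ is obtained by drawing $(q,p)\sim\alpha'$ and then $x\sim\mathcal N(q,I/5)$. Put $e'=e(\Gamma')$.

We have $R(\Gamma'\|\mathsf M)=H(\nu')$. The chain rule and (F1), applied conditionally on $x$, therefore give for every admissible $\Gamma$
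$$R(\Gamma\|\mathsf M)=H(\nu')-e'+e(\Gamma),\qquad W^2(\nu_\Gamma,\nu_\infty)\le\tfrac12e(\Gamma).\tag{3.10}$$
In particular $H(\nu_\infty)\le H(\nu')-e'$ and $W^2(\nu',\nu_\infty)\le e'/2$. The definition of $D'$ now yields
$$e'\le2D',\qquad H(\nu')-H(\nu_\infty)\le2D'.\tag{3.11}$$

By (3.10) we also have $W^2(\nu_\Gamma,\nu')\le e(\Gamma)+e'$, and so $H(\nu_\Gamma)\ge H(\nu')-D'-e(\Gamma)-e'$. Applying the chain rule in the other order,
$$E_\Gamma\,R\big(\operatorname{Law}(x\mid q,p)\,\|\,\mathcal N(q,I/5)\big)=R(\Gamma\|\mathsf M)-R(\alpha_\Gamma\|\mu_*)\le D'+2e(\Gamma).$$
By (F1), the conditional mean of the anchor force therefore satisfies
$$E_\Gamma\big|E_\Gamma[5(x-q)\mid q,p]\big|^2\le10\big(D'+2e(\Gamma)\big).\tag{3.12}$$

*Step 2: halving the entropy in a short time.* We claim that for every admissible $\Gamma$ and $t\in(0,1]$ there is an admissible $\Gamma^+$ with
$$e(\Gamma^+)\le\tfrac12e(\Gamma),\qquad c_t(\alpha_\Gamma,\alpha_{\Gamma^+})\le C\big(tD'+t^{-8}e(\Gamma)\big).\tag{3.13}$$
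Let $a=a_0t^{-2}$, where $a_0\ge1$ is an absolute constant chosen below.

Draw $(q_0,p_0,x)\sim\Gamma$. Conditionally on $x$, couple $q_0$ optimally with a point $\tilde q\sim\nu^x$, so that $E|q_0-\tilde q|^2\le e(\Gamma)/2$. Draw a second anchor $y\sim\mathcal N(\tilde q,a^{-2}I)$. Keeping $x$ and $y$ fixed, run the Langevin equation with friction $a$ and potential
$$V_{x,y}(q)=V_x(q)+\tfrac{a^2}2|q-y|^2 .$$
Let $\mu^{x,y}$ be its invariant law and let $\Gamma_s$ be the law of $(q_s,p_s,x)$. Put
$$\bar e_s=E\,R\big(\operatorname{Law}(q_s,p_s\mid x,y)\,\|\,\mu^{x,y}\big).$$

Given $x$, the law of $y$ is exactly the $y$-marginal of $\mu^x(dq,dp)\,\mathcal N(q,a^{-2}I)(dy)$. The conditional law of that measure given $y$ is $\mu^{x,y}$. The two orders of the chain rule thus give
$$\bar e_s=e(\Gamma_s)+E\,R\big(\operatorname{Law}(y\mid q_s,p_s,x)\,\|\,\mathcal N(q_s,a^{-2}I)\big).\tag{3.14}$$
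At $s=0$, convexity bounds the last term by $\frac{a^2}2E|q_0-\tilde q|^2$. Hence
$$\bar e_s\le\bar e_0\le2a^2e(\Gamma).$$
Lemma 3.4 gives $\bar e_t\le Ca^2e^{-cat}e(\Gamma)$. For $a_0$ large enough, this is at most $e(\Gamma)/2$ for all $t\le1$. We take $\Gamma^+=\Gamma_t$.

It remains to bound the cost. Let $g\in C_c^\infty$ and $u_s=\log P_{t-s}e^g$, where $P_t$ is the original semigroup, with generator $A$. Since $V$ is regular, $u$ is smooth with bounded spatial derivatives, and $\partial_su+Au=-|\nabla_pu|^2$. The anchored process has generator
$$A+G\cdot\nabla_p+(a-1)(\Delta_p-p\cdot\nabla_p),\qquad G=5(x-q)+a^2(y-q).$$
Let $\bar I_s$ be the Fisher information in $p$ of its conditional law given $(x,y)$, averaged over $(x,y)$. Lemma 3.1, after scaling, gives $a\int_0^t\bar I_s\,ds\le\bar e_0$.

The function $u_s$ depends only on $(q,p)$. Itô's formula and integration by parts in $p$ therefore give
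$$\begin{aligned}\alpha_{\Gamma^+}[g]-\alpha_\Gamma[u_0]&\le\int_0^t\Big\{\Big(\|E[G\mid q_s,p_s]\|_2+a\bar I_s^{1/2}\Big)\|\nabla_pu_s\|_2-\|\nabla_pu_s\|_2^2\Big\}ds\\&\le\frac12\int_0^t\Big(\|E[G\mid q_s,p_s]\|_2^2+a^2\bar I_s\Big)ds,\end{aligned}$$
where the norms are taken under the law of the anchored process. By (3.12), (3.14) and (F1),
$$\|E[G\mid q_s,p_s]\|_2^2\le C(D'+a^2\bar e_s).$$
The cost is thus at most $C(tD'+a^4e(\Gamma))$, which proves (3.13).

*Step 3: reaching $\alpha_\infty$ exactly.* Apply Step 2 successively with durations $t_j=1/(2j(j+1))$, $j\ge1$, whose sum is $1/2$. The entropy after $j$ stages is at most $2^{-j}e(\Gamma)$. By Pinsker's inequality, the marginals converge to $\alpha_\infty$ in total variation. Since $\sum_jt_j^{-8}2^{-j}<\infty$, the costs are summable. Use (3.3) and pass to the limit for each fixed $g\in C_c^\infty$. This gives
$$c_{1/2}(\alpha_\Gamma,\alpha_\infty)\le C\big(D'+e(\Gamma)\big).\tag{3.15}$$

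*Step 4: joining the two ends.* Let $(q,q')$ be an optimal coupling of $\nu$ and $\nu'$. Draw $p\sim\rho_*$ independently, and draw $x\sim\mathcal N(q',I/5)$. The law $\Gamma_0$ of $(q,p,x)$ has marginals $\alpha$ and $\zeta$. By convexity,
$$R(\Gamma_0\|\mathsf M)\le H(\nu)+\tfrac52W^2(\nu,\nu').$$
Since $H(\nu)-H(\nu')\le D(\nu)+W^2(\nu,\nu')$, equations (3.10) and (3.11) give
$$e(\Gamma_0)\le D(\nu)+2D'+\tfrac72W^2(\nu,\nu').$$
Thus (3.15) bounds $c_{1/2}(\alpha,\alpha_\infty)$ as required.

For the second half, use (3.4), then (3.15) with $\Gamma=\Gamma'$, and then (3.11):
$$c_{1/2}(\alpha_\infty,\alpha')=c_{1/2}(\alpha',\alpha_\infty)+H(\nu')-H(\nu_\infty)\le CD'.$$
Now apply (3.3). ∎

This completes the proofs of Theorems 3.2 and 1.1.

*Proof of Corollary 1.2.* By (1.3), $\log Ee^{\theta\lambda F}\le\theta\log Ee^{\lambda F'}$ for all $\lambda$. Hence $r_F(\eta)\le r_{F'}(\eta/\theta)$. This is at most $r_{F'}(\eta)/\theta$, because $\log Ee^{\lambda F'}\ge0$. Expanding at $\lambda=0$ gives $\theta\operatorname{Var}F\le\operatorname{Var}F'$. The reverse bounds follow by symmetry.

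Finally, $F_T$ is an average of time shifts of $F$. By Jensen's inequality and stationarity, its variance and exponential moments are at most those of $F$. ∎

### 3.4. Piecewise deterministic samplers

*Proof of Theorem 1.3.* Put $\mathsf G=\kappa(\kappa-\mathcal L)^{-1}$ and $\mathcal E(g)=\langle g,(I-\mathsf G)g\rangle$. The generator of $Z$ is $\omega(\mathsf G-I)$.

Let $d\widetilde P\propto e^{\frac12\int_0^Tf(q_t)dt}dP$, and write $\bar\nu=\frac1T\int_0^T\nu_t\,dt=s^2\nu_*$. The function $s>0$ is bounded above and away from zero. We first show that
$$T\omega\,\mathcal E(s)\le R(\widetilde P\|P).\tag{3.16}$$

*Step 1: a bounded test potential.* Set
$$u=\frac{s-\mathsf Gs}{s+\mathsf Gs}\in(-1,1),\qquad U=\omega(2u-u^2).$$
Since $2u-u^2\ge2u/(1+u)=1-\mathsf Gs/s$, we have $\bar\nu[U]\ge\omega\mathcal E(s)$.

The Schur test with weight $s$ gives $\frac12(I+\mathsf G)\le(1+u)^{-1}$ as quadratic forms. Inverting gives $u\le(I-\mathsf G)(I+\mathsf G)^{-1}\le I-\mathsf G$. That is,
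$$\nu_*[ug^2]\le\mathcal E(g)\qquad\text{for all }g\in L^2(\nu_*).\tag{3.17}$$

*Step 2: a Feynman–Kac bound.* As in [BR], we use a modified scalar product. We shift the resolvent in the corrector of [DMS], as in [FLL]. Define $B$ by
$$B^*g=-p\cdot\nabla\phi,\qquad\phi=(\kappa-\mathcal L)^{-1}\Pi g,$$
and set $\langle g,g'\rangle_\#=\langle g,g'\rangle+4\omega\langle g,(B+B^*)g'\rangle$.

For $g\in D(A)$, write $x=\mathcal E(\Pi g)^{1/2}$, $y=\|(I-\Pi)g\|$ and $z=\|u\,\Pi g\|$. Then $x^2=\|\mathcal L\phi\|^2+\kappa\|\nabla\phi\|^2$, and spectral calculus gives
$$\|B^*g\|\le\frac{x}{\sqrt\kappa},\qquad\|Bg\|\le\frac y{2\sqrt\kappa},\qquad\|\nabla Bg\|\le y.$$
Assume $\omega\le\sqrt\kappa/8$, so that the new norm is equivalent to the old one. Note that $U\le\omega$ and $|U|\le3\omega|u|$. From (3.17) and Lemma 2.1,
$$\begin{aligned}\langle Ug,g\rangle&\le\omega(2x^2-z^2+y^2),\\ 4\omega\langle Ag,(B+B^*)g\rangle&\le4\omega(-x^2+R_0xy+y^2),\\ 4\omega\langle Ug,(B+B^*)g\rangle&\le\omega\big(\tfrac32xy+\tfrac34zy\big).\end{aligned}$$
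Add (2.2) and maximize over $x$ and $z$:
$$\langle(A+U)g,g\rangle_\#\le\big(-\lambda+C\omega(1+R_0^2)\big)y^2 .$$
For small $c$, the values of $\omega$ in Theorem 1.3 satisfy $\omega\le\sqrt\kappa/8$ and make the right side nonpositive. Then $e^{T(A+U)}$ is a contraction in the new norm.

Since $\langle g,1\rangle_\#=\langle g,1\rangle$, it follows that $Ee^{\int_0^TU(q_t)dt}\le1$. The Gibbs inequality gives $T\bar\nu[U]\le R(\widetilde P\|P)$, and (3.16) follows.

*Step 3: comparison.* Reweight the path law of $Z$ by
$$s(Z_0)\,s(Z_T)\exp\Big(\omega\int_0^T(1-\mathsf Gs/s)(Z_t)\,dt\Big).$$
This Doob transform is stationary with marginal $\bar\nu$. Its relative entropy is $H(\bar\nu)+T\omega\mathcal E(s)$, which is at most $2R(\widetilde P\|P)$ by convexity and (3.16). Therefore
$$\log Ee^{\int_0^Tf(Z_t)dt}\ge T\bar\nu[f]-2R(\widetilde P\|P)=2\log Ee^{\frac12\int_0^Tf(q_t)dt}.\qquad∎$$

### 3.5. Applications

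Bounds for an initial law $\mu$ follow from the stationary ones through $P^\mu(\cdot)\le\|d\mu/d\mu_*\|_2\,P(\cdot)^{1/2}$.

**Corollary 3.6 (Unbounded observables).** *Assume $\nabla^2V\ge-\gamma^2I$ and the log-Sobolev inequality $H(h\nu_*)\le\frac1{2m}\int\frac{|\nabla h|^2}hd\nu_*$. Let $\gamma T$ be a positive integer and put $N=\theta\gamma T\tanh\frac m{2\gamma^2}$. Then (1.2) satisfies*
$$Ee^{F_T}\le\nu_*\big[e^{f/N}\big]^{N}\qquad\text{for every }f\in L^1(\nu_*).$$
*If $f$ is $1$-Lipschitz and $r=\sqrt{2\eta/(mN)}$, then $P(F_T-\nu_*[f]>r)\le e^{-\eta}$. Moreover, every model with $R(\widetilde P\|P)\le\eta$ on $[0,T]$ has bias at most $r$.*

The first bound is the exponential moment of an average of $N$ independent samples. For convex $V$ and $\gamma=\sqrt m$, $N$ is of order $T\sqrt m$. That case is closely related to the hypercontractivity proved in [LL1].

*Proof.* Let $h=\gamma^{-2}$ and $\ell=1+e^{mh}$. By Gross's theorem [BGL], the semigroup of $Y$ satisfies $\|P_h\|_{\ell/(\ell-1)\to\ell}\le1$. Hölder's inequality gives
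$$\|e^{g/2}P_he^{g/2}\|_{2\to2}\le\|e^g\|_{\coth(mh/2)}.$$
Hence $Ee^{\sum_{k<n}g(Y_{kh})}\le\|e^g\|^n_{\coth(mh/2)}$. Apply Theorem 1.1 with $n=\gamma T$ and $g=f/(\theta n)$, and average over time shifts. For Lipschitz $f$, use Herbst's bound $\log\nu_*[e^{t(f-\nu_*[f])}]\le t^2/(2m)$. ∎

**Corollary 3.7 (Multimodal targets).** *Consider any sampler in Theorem 1.3. Suppose that $\nu_*=\sum_iw_i\nu^i$ is a finite mixture whose components satisfy $m\operatorname{Var}_{\nu^i}g\le\nu^i[|\nabla g|^2]$. Suppose also that $\operatorname{Var}_{\nu^i}f\le v$ and $|f-\nu^i[f]|\le b$ for all $i$. For $\delta\in(0,1)$, put*
$$\tau=\frac{m+\kappa}{m\omega},\qquad\eta=\frac1T\log\frac{\|d\mu/d\mu_*\|_2}\delta .$$
*Then*
$$P^\mu\Big(F_T>\max_i\nu^i[f]+4\sqrt{v\tau\eta}+4b\tau\eta\Big)\le\delta .$$

When $f$ has the same mean in every component, applying this to $\pm f$ gives a confidence interval for $\nu_*[f]$. This happens, for example, for symmetric observables of a posterior whose modes differ by a relabeling. The interval does not involve the global spectral gap, which may be arbitrarily small.

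*Proof.* We decompose the Dirichlet form over the mixture, a device used for instance in [GLR]:
$$\mathcal E(g)=\inf_\phi\big\{\|g-\phi\|^2+\kappa^{-1}\|\nabla\phi\|^2\big\}\ge\frac m{m+\kappa}\sum_iw_i\operatorname{Var}_{\nu^i}g .$$
Let $0<t<1/(b\tau)$ and $\psi(t)=t^2v\tau/(1-tb\tau)$. Splitting $g$ into its $\nu^i$-mean and the remainder gives
$$t\,\nu^i\big[(f-\nu^i[f])g^2\big]-\tau^{-1}\operatorname{Var}_{\nu^i}g\le\psi(t)\,\nu^i[g^2].$$
Put $\hat f=f-\max_i\nu^i[f]$. Summing over $i$ shows that the self-adjoint operator $\omega(\mathsf G-I)+t\hat f$ is bounded above by $\psi(t)$. Theorem 1.3 and the Cauchy–Schwarz inequality then give
$$E^\mu e^{\frac t4\int_0^T\hat f(q_r)dr}\le\|d\mu/d\mu_*\|_2\,e^{T\psi(t)/4}.$$
Optimizing the Chernoff bound over $t$ gives the result. ∎

**Remark 3.8.** Theorem 1.1 does not hold for randomized HMC. Take $V(q)=q^2/2$ on $\mathbb R$. With probability $e^{-\lambda T}$ there is no refreshment before time $T$. On that event, for large $T$, $\int_0^T|q_t|\,dt\ge cT|(q_0,p_0)|$. Thus $\log Ee^{\int_0^T|q_t|dt}$ grows at least like $T^2$, whereas the argument of Corollary 3.6 would give linear growth.

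## Appendix A. Additional proofs

**A.1. Reduction to regular potentials.** Under (2.1), the function $U=V+|q|^2/2$ is convex. Fix $r\ge1$ and let $\ell(q)=M\big(|q|^2-(r+\frac12)^2\big)$. For large $M$ we have $\ell\le U-1$ on $\{|q|\le r\}$ and $\ell\ge U+1$ on $\{r+1\le|q|\le r+2\}$.

Let $\chi$ be smooth, even and convex, with $\chi(t)=|t|$ for $|t|\ge1$. Define
$$U_r=\tfrac12\big(U+\ell+\chi(U-\ell)\big)\ \text{ on }\{|q|\le r+2\},\qquad U_r=\ell\ \text{ elsewhere}.$$
Then $U_r$ is smooth and convex. So $V_r=U_r-|q|^2/2$ satisfies $\nabla^2V_r\ge-I$, and it is regular when $M\ge1$. It equals $V$ on $\{|q|\le r\}$ and is at least $V$ on $\{|q|\le r+2\}$.

Increase $M$ so that $\int_{|q|>r+1}e^{-V_r}\le1/r$. Then $e^{-V_r}\to e^{-V}$ in $L^1$. The processes for $V$ do not explode, and they agree with those for $V_r$ until they leave the ball of radius $r$. The stationary path laws on any bounded interval therefore converge in total variation. Hence (1.3) passes to the limit for bounded $f_k$. ∎

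**A.2. Proof of Lemma 3.1.** We use the forward–backward argument of Föllmer and of Lyons and Zheng [Fö, LZ]. Let $\xi(t,X)$ be a smooth, compactly supported vector field, and put $\|\xi\|^2=\widetilde E\int_J|\xi|^2dt$.

Let $M=\sqrt2\int_J\xi\cdot d\beta$, and let $M^*$ be the corresponding integral for the time-reversed process. Both have bracket $2\int_J|\xi|^2dt$. Conversion to Stratonovich form gives
$$M+M^*=2\int_J\nabla_z^*\xi\,dt,$$
where $\nabla_z^*$ is the adjoint of $\nabla_z$ in $L^2(\pi)$. By (3.2), $|\widetilde E\int_J\nabla_z^*\xi\,dt|\le\Sigma_J^{1/2}\|\xi\|$. The Riesz representation theorem now gives $\int_JI_t\,dt\le\Sigma_J$.

For (1.2), $\nu_t$ solves the continuity equation with velocity $b_t=\widetilde E[p_t\mid q_t]$, and $\|b_t\|^2_{L^2(\nu_t)}\le I_t$ by (F1).

For (1.1), we also have $M-M^*=2\int_J\xi\circ dY$. Thus $\xi\mapsto\widetilde E\int_J\xi\circ dY$ is represented by a field $b$ with $\|b\|^2\le\Sigma_J$. Taking $\xi$ to be a gradient shows that $b$ is a velocity field for $\nu_t$.

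In both cases (F3) finishes the proof. ∎

**A.3. Entropy of a mixture of tensor powers.** The inequality used in Step 3 of Proposition 3.3 is the classical affinity of mean entropy. Draw $\tau$ with density $\varphi$, and then draw $Q_1,Q_2,\dots$ independently from $\nu_\tau$. By the chain rule,
$$R(\bar\nu_N\|\nu_*^{\otimes N})=\sum_{k=0}^{N-1}E\,H\big(E[\nu_\tau\mid Q_1,\dots,Q_k]\big).$$
By the law of large numbers, $\nu_\tau$ is measurable with respect to the whole sequence $(Q_k)$. By martingale convergence, the conditional expectations converge weakly to $\nu_\tau$ almost surely. Lower semicontinuity and Fatou's lemma give
$$\liminf_{N\to\infty}\frac1NR(\bar\nu_N\|\nu_*^{\otimes N})\ge E\,H(\nu_\tau)=\int\varphi\,H(\nu_t)\,dt.\qquad∎$$
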